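\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tan}{\mathrm{Tan}}
\DeclareMathOperator{\rank}{rank}

\title{A sharp bound for commuting matrices with entries in an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be any finite set of real numbers and let $d\geq 100$. We prove that there are $O_d(|\A|^{d^2+1})$ commuting pairs of $d\times d$ matrices with entries in $\A$. This is sharp, and in these dimensions it extends to arbitrary sets the bound that Browning--Sawin--Wang predicted for intervals of integers. With $O_d(|\A|^{d^2+3-d/48})$ exceptions, the two matrices and the identity are linearly dependent. We deduce an asymptotic formula valid for every $\A$, show that intervals are extremal up to a factor $1+O(e^{-cd^2})+o(1)$, and describe the sets for which the order $|\A|^{d^2+1}$ is attained. We also show that the bound fails when $d=2$. The proof combines incidence geometry with the action of $\GL_d$ on the commuting variety.
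\end{abstract}

\maketitle

\section{Introduction}

How often do two elements of a given set commute? For finite groups this question goes back to Erd\H{o}s--Tur\'an \cite{ET}, and for matrices over a finite field it was answered exactly by Feit--Fine \cite{FF}. In characteristic zero one has to restrict the entries. For a finite, non-empty set $\A\subset\RR$, let $\M_d(\A)$ be the set of $d\times d$ matrices with entries in $\A$, and put
\[ T_d(\A)=|\{(X,Y)\in\M_d(\A)^2 : XY=YX\}|. \]
The commuting variety has dimension $d^2+d$ by Motzkin--Taussky \cite{MT}, and so $T_d(\A)\ll_d|\A|^{d^2+d}$. If $0\in\A$, then taking $Y$ to be scalar gives $T_d(\A)\geq|\A|^{d^2+1}$.

When $\A=[-H,H]\cap\mathbb{Z}$, Browning--Sawin--Wang \cite{BSW} obtained the exponent $d^2+2-2/(d+1)$ and predicted that $d^2+1$ is the truth. Chapman--Mudgal \cite{CM} confirmed this for $d\leq3$. Very recently, Luo--Song--Zeng \cite{LSZ} confirmed it for all $d$, showing that these sets satisfy
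\begin{equation}\label{interval}
T_d(\A)\sim\frac{2(d+3)\,\zeta(d^2-2)}{(d+1)\,\zeta(d^2-1)}\,|\A|^{d^2+1}.
\end{equation}
Their proof, like that of \cite{BSW}, rests on Poisson summation and exponential sums modulo primes, which are not available for a general set.

The problem of estimating $T_d(\A)$ for arbitrary $\A$ was raised by Mudgal \cite{Mu}, who studied the case $d=2$. Using work of Rudnev--Shkredov \cite{RS}, he showed that $T_2(\A)\ll|\A|^{11/2-c}$ for some $c>0$, and he conjectured that $T_2(\A)\ll_\varepsilon|\A|^{5+\varepsilon}$. For $d=3$, Chapman--Mudgal \cite{CM} proved a nearly sharp bound when $\A$ has a small sumset. As far as we know, the correct exponent for arbitrary sets had not been found in any dimension $d\geq2$. We find it in all large dimensions.

\begin{theorem}\label{main}
Let $d\geq100$. Then every finite, non-empty set $\A\subset\RR$ satisfies
\[ T_d(\A)\ll_d|\A|^{d^2+1}. \]
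\end{theorem}

Scalar matrices are not the only reason that this is sharp. Writing $I$ for the identity, the pairs $(X,X+wI)$ give $\gg_d|\A|^{d^2+1}$ solutions when $\A$ is an arithmetic progression, and the pairs $(X,zX)$ do so when $\A$ is a geometric progression. In all three examples $X$, $Y$ and $I$ are linearly dependent. We measure how far a pair is from being of this kind by
\[ \rho(X,Y)=\min\{\rank(\alpha X+\beta Y+\lambda I):(\alpha,\beta,\lambda)\in\CC^3\setminus\{0\}\}, \]
so that $0\leq\rho(X,Y)\leq d-1$. Let $T_{d,r}(\A)$ count the commuting pairs in $\M_d(\A)^2$ with $\rho(X,Y)=r$. Theorem \ref{main} comes from the following structural result.

\begin{theorem}\label{strat}
Let $d\geq100$ and $1\leq r\leq d-1$. Then every finite, non-empty set $\A\subset\RR$ satisfies
\[ T_{d,r}(\A)\ll_d|\A|^{d^2+1-(r+1)(d/96-1)}. \]
\end{theorem}

A saving of order $rd$ in the exponent is the most one can ask for. To see this, suppose that $0\in\A$ and $r<d/2$. Take $X=X_1\oplus D_1$ and $Y=X_1\oplus D_2$, where $X_1\in\M_{d-r}(\A)$ has distinct eigenvalues and $D_1,D_2\in\M_r(\A)$ are diagonal with $D_1-D_2$ invertible. Then $\rho(X,Y)=r$, and so $T_{d,r}(\A)\gg_d|\A|^{d^2-2rd}$ once $|\A|$ is large.

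The pairs with $\rho(X,Y)=0$ can be counted through lines in the grid $\A\times\A$. For real $z\neq0$ and $w$, define
\[ q(z,w)=|\{x\in\A:zx+w\in\A\}|\quad\text{and}\quad S_d(\A)=\sum_{q(z,w)\geq2}q(z,0)^{d^2-d}\,q(z,w)^d. \]

\begin{theorem}\label{asymp}
Let $d\geq100$. Then every finite, non-empty set $\A\subset\RR$ satisfies
\[ T_d(\A)=2\cdot\mathbf{1}_{0\in\A}\,|\A|^{d^2+1}+S_d(\A)+O_d\big(|\A|^{d^2+3-d/48}\big). \]
\end{theorem}

The error term here is always $O_d(|\A|^{d^2+1-1/12})$. Splitting the main term according to the slope $z$ follows the treatment of the integer case in \cite{CM,LSZ}.

We record three consequences. The constant in \eqref{interval} equals $2+4/(d+1)+O(2^{-d^2})$, and the first of them says that no set does appreciably better.

\begin{corollary}\label{const}
There is an absolute constant $c>0$ such that, for $d\geq100$ and every finite, non-empty set $\A\subset\RR$,
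\[ T_d(\A)\leq\Big(2+\frac{4}{d+1}+O(e^{-cd^2})+O_d(|\A|^{-1/12})\Big)|\A|^{d^2+1}. \]
\end{corollary}

The second says that the three examples above are essentially the only sources of many commuting pairs. When $0\notin\A$, let $E(\A)=\sum_wq(1,w)^2$ and $M(\A)=\sum_zq(z,0)^2$ be the additive and multiplicative energies of $\A$.

\begin{corollary}\label{inverse}
Let $d\geq100$, let $\A\subset\RR\setminus\{0\}$ be finite and non-empty, and put $\theta=\max\{E(\A),M(\A)\}/|\A|^3$. Then
\[ \theta^{d^2}|\A|^{d^2+1}\leq T_d(\A)\ll_d\theta^{1/17}|\A|^{d^2+1}. \]
\end{corollary}

The third is a version for measures, in the spirit of \cite{Mu}.

\begin{corollary}\label{random}
Let $d\geq100$ and $0<p\leq1$. Let $X,Y$ be random real $d\times d$ matrices whose $2d^2$ entries are independent, and suppose that no entry takes any one value with probability greater than $p$. Then $\mathbb{P}(XY=YX)\ll_dp^{d^2-1}$.
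\end{corollary}

Some restriction on $d$ is needed in Theorem \ref{main}, as our last result shows.

\begin{proposition}\label{two}
There are an absolute constant $c>0$ and arbitrarily large sets $\A\subset\mathbb{N}$ with
\[ T_2(\A)\geq|\A|^5\exp\Big(c\sqrt{\log|\A|/\log\log|\A|}\Big). \]
\end{proposition}

Thus the $\varepsilon$ in Mudgal's conjecture cannot be dropped. We do not prove that conjecture, nor do we treat the range $3\leq d\leq99$. The number $100$ has not been optimised, but our argument needs room and does not reach very small $d$. We nevertheless expect the following.

\begin{conjecture}
The conclusion of Theorem \ref{main} holds for every $d\geq3$.
\end{conjecture}

The idea behind Theorem \ref{strat} is as follows. Fix $b\approx d/7$ columns of both $X$ and $Y$, together with one row of $X$. The corresponding row of $Y$ then satisfies $b$ linear equations whose coefficients are the fixed columns of $X$. Conjugating in rank one directions shows that this row still has at least $d-3b$ degrees of freedom. If it takes many fewer values in $\A^d$ than this dimension allows, we gain, and we can repeat the gain on about $r/4$ rows. If it does not, then it takes many values which are close together in the ordering of $\A$. The differences of these values are few in number and are orthogonal to the fixed columns of $X$, so that there are few choices for those columns. The device of counting nearby points in a Cartesian product is taken from Solymosi--Tardos \cite{SoT} and Solymosi--de Zeeuw \cite{SdZ}; see also Elekes--T\'oth \cite{ElT}. Shkredov--Shparlinski \cite{SS} have used it to count matrices with a given determinant.

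In \S2 we collect the tools that we need, and in \S3 we prove our incidence estimate. Theorem \ref{strat} is proved in \S4, and Theorems \ref{main} and \ref{asymp} are deduced from it in \S5. The corollaries are proved in \S6 and Proposition \ref{two} in \S7.

\textbf{Notation.} Both $F\ll G$ and $F=O(G)$ mean that $|F|\leq CG$ for a constant $C$. From \S4 onwards this constant may depend on $d$ unless we say otherwise; it never depends on $\A$. We write $N=|\A|$ and $[d]=\{1,\dots,d\}$, and $e_1,\dots,e_d$ are the standard column vectors. The submatrix of $X$ with rows in $J'$ and columns in $J$ is $X_{J',J}$, and $J^c=[d]\setminus J$. Varieties and their dimensions are taken over $\CC$.

\section{Preliminaries}

A constructible subset of $\CC^m$ has \emph{complexity} at most $C$ if $m\leq C$ and it is a Boolean combination of at most $C$ zero sets of polynomials of degree at most $C$. Its images under coordinate projections, the fibres of these projections, and the irreducible components of its closure all have complexity $O_C(1)$, and there are $O_C(1)$ such components; see \cite{He}. The real points of a closed variety of complexity at most $C$ form $O_C(1)$ connected components \cite{Mi}.

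Any $K-1$ distinct real numbers cut $\RR$ into $K$ closed intervals. A \emph{box} is a product of $m$ of these intervals. The next lemma is well known.

\begin{lemma}\label{boxes}
Let $V\subseteq\CC^m$ be constructible, of complexity at most $C$ and dimension at most $f$. Then $V$ meets $O_C(K^f)$ boxes. In particular, $|V\cap\A^m|\ll_CN^f$.
\end{lemma}

\begin{proof}
We may assume that $V$ is closed and irreducible, and we induct on $\dim V$. A point lies in at most $2^m$ boxes, which settles dimension zero. In general, it shows that only $O_C(1)$ boxes contain a whole connected component of $V\cap\RR^m$.

Suppose that a box $B$ meets such a component without containing it. By connectedness, some point of $V\cap B$ has $x_i=a$, where $a$ is a cut point and the coordinate $x_i$ is not constant on $V$. There are at most $mK$ varieties $V\cap\{x_i=a\}$ of this kind. Each has dimension at most $f-1$, and so meets $O_C(K^{f-1})$ boxes. For the last assertion, take $K=N$ and choose cut points which separate the elements of $\A$.
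\end{proof}

We will bound dimensions by means of the tangent spaces $\Tan_\omega W$ of a smooth variety $W$.

\begin{lemma}\label{tangent}
Let $W\subseteq\CC^m$ be a smooth locally closed subvariety, and let $\phi,\psi$ be linear maps defined on $\CC^m$. Let $Z\subseteq W$ be a constructible set on which $\psi$ is constant. If $\dim\phi(\Tan_\omega W\cap\ker\psi)\leq f$ for every $\omega\in Z$, then $\dim\phi(Z)\leq f$.
\end{lemma}

\begin{proof}
Split $Z$ into finitely many smooth, irreducible, locally closed pieces $Z'$. By generic smoothness \cite[\S III.10]{Ha}, each piece has a point $\omega$ with $\dim\phi(Z')=\dim\phi(\Tan_\omega Z')$. It remains to note that $\Tan_\omega Z'\subseteq\Tan_\omega W\cap\ker\psi$.
\end{proof}

By the Szemer\'edi--Trotter theorem \cite{SzT}, for $2\leq t\leq N$ there are $O(N^4/t^3)$ pairs $(z,w)$ with $q(z,w)\geq t$. Summing dyadically gives
\begin{equation}\label{ST}
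\sum_{q(z,w)\geq2}q(z,w)^4\ll N^5.
\end{equation}
For lines of a single slope there is an elementary estimate.

\begin{lemma}\label{slope}
For every integer $n\geq2$ and every $z\neq0$, we have
\[ \sum_wq(z,w)^n\leq\sum_wq(1,w)^n\leq N^n+\frac{2N^{n+1}}{n+1}. \]
\end{lemma}

\begin{proof}
For a coset $\xi$ of $\RR(1,\dots,1)$ in $\RR^n$, let $h(\xi)=|\xi\cap\A^n|$. The first sum equals $\sum_\xi h(\xi)h(z\xi)$, so the first inequality is Cauchy--Schwarz. In the second sum, $w=0$ contributes $N^n$, and $w$ and $-w$ contribute equally. If $w>0$ and $x_i,x_i+w\in\A$ for $1\leq i\leq n$, then $w$ is determined by the $x_i$ and by $w+\max_ix_i$, which is an element of $\A$ exceeding all of them. Hence the positive $w$ contribute at most $\sum_{j<N}j^n\leq N^{n+1}/(n+1)$.
\end{proof}

Finally, for Corollary \ref{inverse} we need the quantitative form of a theorem of Elekes \cite{El} due to Petridis--Roche-Newton--Rudnev--Warren \cite[Theorem 2.3]{PRRW}.

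\begin{lemma}\label{elekes}
There is an absolute constant $C>0$ with the following property. Suppose that $CN^{-1/2}\leq\tau\leq1$, and that each of $L$ lines, none horizontal or vertical, contains at least $\tau N$ points of $\A\times\A$. Then either $\gg\tau^{12}N^{-2}L^3$ of these lines are parallel, or $\gg\tau^6N^{-1}L^2$ of them are concurrent.
\end{lemma}

\section{An incidence estimate}

The following proposition says that a variety with almost as many grid points as its dimension allows can be orthogonal to only a few matrices with entries in $\A$. Elements of $\CC^m$ are row vectors here.

\begin{proposition}\label{rich}
Let $m,b,f,s$ be positive integers with $f\leq m$. Let $C\geq1$, $\gamma>0$ and $0<\varepsilon<1$, and suppose that
\begin{equation}\label{room}
\varepsilon(f-s+1)>\gamma.
\end{equation}
Let $\mathcal{F}$ be the set of $m\times b$ matrices $U$ with entries in $\A$ for which there is a constructible set $V\subseteq\CC^m$, of complexity at most $C$ and dimension at most $f$, such that
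\[ y\mapsto yU\ \text{is constant on}\ V\qquad\text{and}\qquad|V\cap\A^m|\geq N^{f-\gamma}. \]
Then $|\mathcal{F}|\ll N^{mb-\Gamma}$, where
\[ \Gamma=s\big(b-\gamma-\varepsilon(m-f)\big)-(m-f+\gamma) \]
and the implied constant depends only on $m,b,f,s,C,\gamma,\varepsilon$.
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Using cut points outside $\A$, divide $\RR$ into $O(N^{1-\varepsilon})$ intervals, each containing at most $L=\lceil N^\varepsilon\rceil$ elements of $\A$. Call $(y_0,\dots,y_s)\in(\A^m)^{s+1}$ a \emph{cluster} if these points are affinely independent and lie in a single box. The number of clusters is at most $N^mL^{sm}\ll N^{m+s\varepsilon m}$. Say that a cluster is \emph{orthogonal} to $U$ if $(y_j-y_0)U=0$ for $1\leq j\leq s$. This imposes $s$ independent linear conditions on each column of $U$, so each cluster is orthogonal to at most $N^{(m-s)b}$ members of $\mathcal{F}$.

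Now fix $U\in\mathcal{F}$ and a corresponding set $V$. By Lemma \ref{boxes}, $V$ meets $O(N^{(1-\varepsilon)f})$ boxes. Hence at least half of the points of $V\cap\A^m$ lie in boxes containing $\gg N^{\varepsilon f-\gamma}$ such points. Choose $y_0$ to be any point of $V\cap\A^m$ in a box of this kind. Then choose $y_1,\dots,y_s\in V\cap\A^m$ in the same box, each outside the affine span of its predecessors. That span has dimension at most $s-1$, so it contains at most $L^{s-1}$ points of $\A^m$ in the box. By \eqref{room} we have $L^{s-1}=o(N^{\varepsilon f-\gamma})$, and there remain $\gg N^{\varepsilon f-\gamma}$ choices at each step.

Every cluster obtained in this way is orthogonal to $U$. Counting orthogonal pairs in two ways, we find that
\[ |\mathcal{F}|\,N^{f-\gamma+s(\varepsilon f-\gamma)}\ll N^{m+s\varepsilon m+(m-s)b}, \]
which rearranges to the stated bound.
\end{proof}

\section{Proof of Theorem \ref{strat}}

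Fix $d\geq100$ and $1\leq r\leq d-1$, and set
\[ b=\lceil d/7\rceil,\quad m=d-b,\quad k=\lfloor r/4\rfloor+1,\quad\gamma=d/24,\quad\Lambda=(r+1)d/96. \]
Our goal is the estimate
\begin{equation}\label{goal}
T_{d,r}(\A)\ll N^{d^2+r+2-\Lambda}.
\end{equation}
We will use the inequalities
\begin{equation}\label{params}
15\leq b\leq\frac{d+6}{7}\qquad\text{and}\qquad\Lambda\leq\min\Big\{k\gamma,\ \frac{dr}{12},\ \frac{d^2}{96}\Big\}.
\end{equation}

We begin by arranging that $X$ has $b$ suitable columns. Call a set $J\subseteq[d]$ \emph{good for $X$} if $|J|=b$ and $X_{J^c,J}$ has rank $b$.

\begin{lemma}\label{columns}
The number of pairs $(X,Y)\in\M_d(\A)^2$ for which neither matrix has a good set is $O(N^{d^2-\Lambda})$.
\end{lemma}

\begin{proof}
Suppose that $X$ has no good set. Choose disjoint sets $J,J'\subseteq[d]$ of the same size $h$, as large as possible, such that $X_{J',J}$ is invertible; we allow $h=0$. Then $h\leq b-1\leq(d-1)/7$. For distinct $i,j\notin J\cup J'$, maximality shows that the minor with rows $J'\cup\{i\}$ and columns $J\cup\{j\}$ vanishes. Therefore
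\[ X_{ij}=X_{\{i\},J}\,(X_{J',J})^{-1}X_{J',\{j\}}. \]
Thus, given $J$ and $J'$, there are
\[ (d-2h)(d-2h-1)\geq(5d+2)(5d-5)/49 \]
entries of $X$ which are determined by the remaining ones. The same applies to $Y$. The number of pairs is therefore $O(N^\kappa)$, where
\[ \kappa=2d^2-\frac{2(5d+2)(5d-5)}{49}=d^2-\frac{d^2-30d-20}{49}\leq d^2-\frac{d^2}{96}.\qedhere \]
\end{proof}

Since $\rho$ is symmetric, it now suffices to count the pairs in which $X$ has a good set $J$. The block $X_{J^c,J}$ does not change when a scalar matrix is added to $X$. Hence these pairs lie in
\[ \mathcal{W}=\{(X,Y)\in\M_d(\CC)^2:XY=YX,\ \rho(X,Y)=r,\ \rank(X-\lambda I)\geq b\ \text{for all}\ \lambda\in\CC\}. \]
This set is constructible. It is also invariant under the action $g\cdot(X,Y)=(gXg^{-1},gYg^{-1})$ of $G=\GL_d(\CC)$.

\begin{lemma}\label{dimension}
We have $\dim\mathcal{W}\leq d^2+r+2$.
\end{lemma}

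\begin{proof}
The commuting pairs $(P,Q)$ with $P$ in a given conjugacy class form a variety of dimension $d^2$, because the dimensions of the class and of the centraliser of $P$ add up to $d^2$. Only finitely many classes share a characteristic polynomial. If $\rank P\leq r$, then that polynomial is divisible by $t^{d-r}$, and so depends on $r$ parameters. It follows that the commuting pairs $(P,Q)$ with $\rank P\leq r$ form a set of dimension at most $d^2+r$. Since $r<d$, every member of $\mathcal{W}$ is, up to interchanging the two matrices, of the form $(Q,P+zQ+wI)$ with such a pair $(P,Q)$ and with $z,w\in\CC$.
\end{proof}

Next we look for $k$ suitable rows. Call a set $R\subseteq[d]$ \emph{free for $(X,Y)$} if the $3|R|$ row vectors
\[ e_i^T,\quad e_i^TX,\quad e_i^TY\qquad(i\in R) \]
are linearly independent.

\begin{lemma}\label{rows}
Let $\mathcal{B}$ consist of the pairs in $\mathcal{W}$ which have no free set of size $k$. Then $\dim\mathcal{B}\leq d^2+r+2-dr/12$.
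\end{lemma}

\begin{proof}
Fix $(X,Y)\in\mathcal{W}$ and a space $S$ of row vectors with $\dim S\leq3r/4$. Let $\Sigma_S$ be the set of row vectors $v$ for which $v,vX,vY$ are linearly dependent modulo $S$. We claim that
\begin{equation}\label{sigma}
\dim\Sigma_S\leq d-r/9.
\end{equation}
Indeed, $\Sigma_S$ is the union of the spaces $\{v:vP\in S\}$, where $P=\alpha X+\beta Y+\lambda I$ and $(\alpha:\beta:\lambda)$ runs over the projective plane. Such a space has dimension at most $d-\rank P+3r/4$, and we always have $\rank P\geq r$. The points at which $\rank P<b$ form a closed subset of the plane. By the definition of $\mathcal{W}$ this subset misses the line $\beta=0$, so it is finite. Writing $\ell=\max\{r,b\}\geq15$, we conclude that $\Sigma_S$ has codimension at least
\[ \min\{r,\ell-2\}-3r/4\geq\min\{r/4,\ \ell/4-2\}\geq\min\{r/4,\ \ell/9\}\geq r/9. \]
This proves \eqref{sigma}.

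Now let $g\in G$ have rows $v_1,\dots,v_d$. A set $R$ is free for $g\cdot(X,Y)$ precisely when the vectors $v_i,v_iX,v_iY$ with $i\in R$ are linearly independent. Suppose that $g\cdot(X,Y)\in\mathcal{B}$. Take a maximal free set $R$, so that $|R|\leq k-1\leq r/4$, and let $S$ be the span of these $3|R|$ vectors. By maximality, $v_i\in\Sigma_S$ for every $i\notin R$. The space $S$ depends only on the rows indexed by $R$, and there are at least $3d/4$ other rows. Hence \eqref{sigma} shows that
\[ \dim\{g\in G:g\cdot(X,Y)\in\mathcal{B}\}\leq d^2-\frac{3d}{4}\cdot\frac{r}{9}=d^2-\frac{dr}{12}. \]
Finally, the set $\{(g,\omega)\in G\times\mathcal{W}:g\cdot\omega\in\mathcal{B}\}$ is isomorphic to $G\times\mathcal{B}$. Projecting it to $\mathcal{W}$ gives
\[ d^2+\dim\mathcal{B}\leq\dim\mathcal{W}+d^2-dr/12, \]
and Lemma \ref{dimension} completes the proof.
\end{proof}

By Lemma \ref{boxes} and \eqref{params}, the pairs in $\mathcal{B}$ make an acceptable contribution to \eqref{goal}.

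We partition $\mathcal{W}$ into finitely many smooth, irreducible, locally closed, $G$-invariant subvarieties. To do so, take the largest smooth open subset of $\overline{\mathcal{W}}$ contained in $\mathcal{W}$. It is invariant, and so is each of its components since $G$ is connected. What is left of $\mathcal{W}$ is invariant, constructible and of smaller dimension, so we may iterate.

Fix one of these subvarieties $W$, and let $n=\dim W\leq d^2+r+2$. Fix also a set $J$ of size $b$ and a set $R=\{i_1,\dots,i_k\}$. Let $W'$ consist of the pairs $(X,Y)\in W$ for which $J$ is good for $X$ and $R$ is free. There are $O(1)$ choices of $W$, $J$ and $R$, so \eqref{goal} will follow once we show that
\begin{equation}\label{goal2}
|W'\cap\M_d(\A)^2|\ll N^{n-\Lambda}.
\end{equation}

We reveal the entries of $(X,Y)$ in stages, by means of coordinate projections $\phi_0,\dots,\phi_{2k+1}$. Let $\phi_0=0$ and let $\phi_{2k+1}$ be the identity. For $1\leq t\leq k$,
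\begin{itemize}
\item $\phi_{2t-1}$ records the columns of $X$ and $Y$ indexed by $J$, the rows $i_1,\dots,i_t$ of $X$, and the rows $i_1,\dots,i_{t-1}$ of $Y$;
\item $\phi_{2t}$ records, in addition, the row vector $y_t(X,Y)=Y_{\{i_t\},J^c}\in\CC^m$.
\end{itemize}
Each of these maps records everything that the previous one does. For $\omega\in W'$ and $1\leq l\leq2k+1$, put
\[ f_l(\omega)=\dim\phi_l(\Tan_\omega W\cap\ker\phi_{l-1}). \]
This is the amount by which $\dim(\Tan_\omega W\cap\ker\phi_l)$ falls short of $\dim(\Tan_\omega W\cap\ker\phi_{l-1})$, and therefore
\begin{equation}\label{sum}
f_1(\omega)+\dots+f_{2k+1}(\omega)=n.
\end{equation}
We also write $\pi(X,Y)=X_{J^c,J}$.

\begin{lemma}\label{freedom}
For every $\omega\in W'$, we have $\dim\pi(\Tan_\omega W)=mb$ and
\[ d-3b\leq f_{2t}(\omega)\leq m\qquad(1\leq t\leq k). \]
\end{lemma}

\begin{proof}
Write $\omega=(X,Y)$. Let $u$ be a column vector, let $v$ be a row vector, and put $H=uv$. Since $W$ is invariant, $\Tan_\omega W$ contains the pair $(\dot X,\dot Y)=(HX-XH,HY-YH)$. The columns and rows of $\dot X$ are
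\begin{equation}\label{variation}
\dot Xe_j=(vXe_j)\,u-(ve_j)\,Xu\qquad\text{and}\qquad e_i^T\dot X=(e_i^Tu)\,vX-(e_i^TXu)\,v,
\end{equation}
and the same formulae hold with $Y$ in place of $X$.

First suppose only that $ve_j=0$ for all $j\in J$. Then $\pi(\dot X,\dot Y)=u'(v'X_{J^c,J})$, where $u'$ and $v'$ are the restrictions of $u$ and $v$ to $J^c$. As $X_{J^c,J}$ has rank $b$, every $m\times b$ matrix of rank one arises in this way. This proves the first assertion.

Now fix $t$. Since $R$ is free, we may choose $u$ so that $e_{i_t}^TYu=-1$, while all the other numbers $e_i^Tu$, $e_i^TXu$, $e_i^TYu$ with $i\in R$ vanish. Let $v$ range over the row vectors which annihilate $e_j$, $Xe_j$ and $Ye_j$ for all $j\in J$. These form a space of dimension at least $d-3b$. By \eqref{variation}, the columns of $\dot X$ and $\dot Y$ indexed by $J$ vanish. So do their rows indexed by $R$, with the single exception that $e_{i_t}^T\dot Y=v$. Thus $(\dot X,\dot Y)\in\ker\phi_{2t-1}$. As $v$ is supported on $J^c$, it can be recovered from $y_t(\dot X,\dot Y)$, and hence $f_{2t}(\omega)\geq d-3b$. The upper bound holds because $\phi_{2t}$ records only $m$ new coordinates.
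\end{proof}

The functions $f_l$ are constructible on $W'$. We may therefore split $W'$ into $O(1)$ constructible sets on which they are all constant, and it suffices to prove \eqref{goal2} for one such set $Z$. The set $Z$ comes from a finite list depending only on $d$. Consequently its fibres, and their projections, have complexity $O(1)$.

By Lemma \ref{tangent}, for any $\xi$ the set $\phi_l(Z\cap\phi_{l-1}^{-1}(\xi))$ has dimension at most $f_l$. Lemma \ref{boxes} then shows that, for $\omega\in Z\cap\M_d(\A)^2$,
\begin{equation}\label{step}
\text{once $\phi_{l-1}(\omega)$ is given, there are $O(N^{f_l})$ possibilities for $\phi_l(\omega)$.}
\end{equation}
At an even stage $l=2t$, the new coordinates lie in the set
\[ V_{t,\xi}=y_t\big(Z\cap\phi_{2t-1}^{-1}(\xi)\big)\subseteq\CC^m,\qquad\text{where}\ \xi=\phi_{2t-1}(\omega), \]
which has dimension at most $f_{2t}$. We say that $\omega$ is \emph{rich at stage $t$} if $|V_{t,\xi}\cap\A^m|\geq N^{f_{2t}-\gamma}$ for this value of $\xi$.

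If $\omega$ is not rich at any stage, then we save a factor $N^\gamma$ in \eqref{step} at each of the $k$ even stages. By \eqref{sum} and \eqref{params}, the number of such $\omega$ is
\[ \ll N^{n-k\gamma}\leq N^{n-\Lambda}. \]

It remains to count the pairs $\omega$ which are rich at a given stage $t$. Put $i=i_t$. For any commuting pair $(X,Y)$ and any $j\in J$, the $(i,j)$ entry of $YX=XY$ reads
\[ \sum_{h\notin J}Y_{ih}X_{hj}=\sum_{h=1}^dX_{ih}Y_{hj}-\sum_{h\in J}Y_{ih}X_{hj}. \]
The right hand side is determined by $\phi_{2t-1}(X,Y)$, and so is $\pi(X,Y)$. Hence, with $U=\pi(\omega)$ and $\xi=\phi_{2t-1}(\omega)$, the map $y\mapsto yU$ is constant on $V_{t,\xi}$. This means that $\pi(\omega)$ belongs to the set $\mathcal{F}$ of Proposition \ref{rich} with $f=f_{2t}$ and $C=O(1)$.

We apply that proposition with $\varepsilon=1/7$ and $s=\lceil d/4\rceil$. Condition \eqref{room} holds, since Lemma \ref{freedom} and \eqref{params} give
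\[ f-s+1>\frac{3d}{4}-3b\geq\frac{9d}{28}-\frac{18}{7}\geq\frac{7d}{24}=7\gamma. \]
Moreover $m-f\leq2b$. Since $5b/7-\gamma\geq(5/49-1/24)d\geq0.06d$ and $2b+\gamma\leq0.35d$, we obtain
\[ \Gamma\geq s\Big(\frac{5b}{7}-\gamma\Big)-(2b+\gamma)\geq0.015d^2-0.35d\geq\frac{d^2}{96}\geq\Lambda. \]
There are thus $O(N^{mb-\Lambda})$ possibilities for $\pi(\omega)$. By Lemmas \ref{freedom} and \ref{tangent}, the fibres of $\pi$ in $Z$ have dimension at most $n-mb$, so each of them contains $O(N^{n-mb})$ points of $\M_d(\A)^2$. Hence $O(N^{n-\Lambda})$ pairs are rich at stage $t$. Summing over $t$ gives \eqref{goal2}, and Theorem \ref{strat} follows. \qed

\section{Proofs of Theorems \ref{main} and \ref{asymp}}

\begin{proof}[Proof of Theorem \ref{asymp}]
The exponent in Theorem \ref{strat} is largest when $r=1$. So the pairs with $\rho(X,Y)\geq1$ contribute $O(N^{d^2+3-d/48})$. The remaining pairs are those for which $X,Y,I$ are linearly dependent over $\CC$, or equivalently over $\RR$, and all such pairs commute.

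The number of pairs in which $X$ or $Y$ is scalar is $2N^{d^2+1}-N^2$ if $0\in\A$, and is zero otherwise. In every other dependent pair we have $Y=zX+wI$ for unique real numbers $z\neq0$ and $w$. For given $(z,w)$, the number of $X\in\M_d(\A)$ with $zX+wI\in\M_d(\A)$ is exactly $q(z,0)^{d^2-d}q(z,w)^d$, and at most $N$ of these matrices are scalar. At most $N^4$ lines have $q(z,w)\geq2$, so these lines contribute $S_d(\A)+O(N^5)$.

If $q(z,w)=1$, then both $X$ and $Y$ have constant diagonal. Being non-scalar, $X$ has a non-zero entry $X_{ij}$ with $i\neq j$, and then $Y$ is determined by $X$, $Y_{ij}$ and $Y_{11}$. There are at most $N^{d^2-d+3}$ such pairs. Adding up these contributions gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $q(z,w)\leq N$ for every line, \eqref{ST} gives
\begin{equation}\label{Sbound}
S_d(\A)\leq N^{d^2-4}\sum_{q(z,w)\geq2}q(z,w)^4\ll N^{d^2+1}.
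\end{equation}
The result now follows from Theorem \ref{asymp}.
\end{proof}

\section{Proofs of Corollaries \ref{const}, \ref{inverse} and \ref{random}}

Throughout this section we write $D=d^2-d$.

\begin{proof}[Proof of Corollary \ref{const}]
All implied constants in this proof are absolute. By Theorem \ref{asymp}, it suffices to show that for $N\geq4$ we have
\begin{equation}\label{Sconst}
S_d(\A)\leq\Big(\frac{4}{d+1}+O(e^{-cd^2})+O(N^{-1})\Big)N^{d^2+1}.
\end{equation}
Let $\delta(z,w)=1-q(z,w)/N$ be the proportion of $\A$ which the affine map $x\mapsto zx+w$ sends outside $\A$. This quantity is subadditive under composition of maps, and is unchanged by inversion. Let $t_0\in(0,1/8]$ be an absolute constant, to be chosen below.

Suppose first that $\delta(z,0)>t_0$ for all $z\neq\pm1$. Arguing as in \eqref{Sbound}, these slopes contribute $O((1-t_0)^DN^{d^2+1})$ to $S_d(\A)$. By Lemma \ref{slope}, the slopes $\pm1$ contribute at most $2N^{d^2}+4N^{d^2+1}/(d+1)$. This gives \eqref{Sconst}.

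Suppose instead that $\delta(z_0,0)\leq t_0$ for some $z_0\neq\pm1$. Define
\[ \mathcal{U}_t=\{w:\delta(1,w)\leq t\}\qquad\text{and}\qquad\mathcal{Z}_t=\{z:\delta(z,0)\leq t\}, \]
and abbreviate $\mathcal{U}=\mathcal{U}_{1/4}$ and $\mathcal{Z}=\mathcal{Z}_{1/4}$. If $z\in\mathcal{Z}$ and $w\in\mathcal{U}$, then $\delta(z,w)\leq1/2$, so \eqref{ST} gives $|\mathcal{Z}||\mathcal{U}|\ll N$. The set $\mathcal{Z}$ contains the first $\lfloor1/(4t_0)\rfloor$ powers of $z_0$. Hence $|\mathcal{U}|\ll t_0N$.

For $0<t\leq1/4$ and $h=\lfloor1/(4t)\rfloor$, the $h$-fold sumset of $\mathcal{U}_t$ lies in $\mathcal{U}$ and has at least $h(|\mathcal{U}_t|-1)$ elements. The same argument applies to $\{\log|z|:z\in\mathcal{Z}_t\}$. It follows that
\[ |\mathcal{U}_t|\ll1+t|\mathcal{U}|\qquad\text{and}\qquad|\mathcal{Z}_t|\ll1+t|\mathcal{Z}|. \]
Also, for fixed $z$, at most $|\mathcal{U}_{2t}|$ values of $w$ satisfy $\delta(z,w)\leq t$, since any two such values differ by an element of $\mathcal{U}_{2t}$. By partial summation,
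\[ \sum_{z\in\mathcal{Z}}e^{-D\delta(z,0)}\sum_{w:\,\delta(z,w)\leq1/8}e^{-d\delta(z,w)}\ll\Big(1+\frac{|\mathcal{Z}|}{D}\Big)\Big(1+\frac{|\mathcal{U}|}{d}\Big)\ll1+\frac{N}{d^2}+\frac{t_0N}{d}. \]
The left hand side, multiplied by $N^{d^2}$, bounds the contribution of these lines to $S_d(\A)$. By \eqref{ST}, all the other lines contribute $O((7/8)^dN^{d^2+1})$. Thus
\[ S_d(\A)\leq C\big(N^{-1}+d^{-2}+t_0d^{-1}\big)N^{d^2+1} \]
for an absolute constant $C\geq8$ which does not depend on $t_0$. Choosing $t_0=1/C$, we obtain \eqref{Sconst} when $d\geq C$. For smaller $d$, the term $Cd^{-2}$ is absorbed by $O(e^{-cd^2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inverse}]
We have $\sum_wq(1,w)=\sum_zq(z,0)=N^2$. Counting the pairs $(X,X+wI)$ and applying H\"older's inequality, we get
\[ T_d(\A)\geq N^D\sum_wq(1,w)^d\geq\big(E(\A)/N^3\big)^{d-1}N^{d^2+1}. \]
In the same way, the pairs $(X,zX)$ give $T_d(\A)\geq(M(\A)/N^3)^{d^2-1}N^{d^2+1}$. As $\theta\leq1$, the lower bound follows.

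For the upper bound, write $T_d(\A)=\eta N^{d^2+1}$, so that $\eta\ll1$ by Theorem \ref{main}. We must show that $\theta\gg\eta^{17}$. Since $\theta\geq1/N$, we may assume that $N$ is large and that $\eta>N^{-1/17}$. Theorem \ref{asymp} then gives $S_d(\A)\geq\eta N^{d^2+1}/2$.

Let $\tau=c_d\eta$, where $c_d>0$ is a small constant. By \eqref{ST}, the lines with $q(z,0)<\tau N$ or $q(z,w)<\tau N$ contribute $O(\tau N^{d^2+1})$ to $S_d(\A)$. So at least $\eta N/4$ lines have both $q(z,0)\geq\tau N$ and $q(z,w)\geq\tau N$, and we apply Lemma \ref{elekes} to them. If $\gg\eta^{15}N$ of them have a common slope $z$, then Lemma \ref{slope} gives
\[ E(\A)\geq\sum_wq(z,w)^2\gg\eta^{17}N^3. \]
Otherwise $\gg\eta^8N$ of them are concurrent. These have distinct slopes, and so $M(\A)\gg\eta^{10}N^3$. In either case $\theta\gg\eta^{17}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
Let $N=\lfloor1/p\rfloor$, and let $Q$ be the quantile function of one of the entries. That entry has the same distribution as $Q(u+j/N)$, where $u$ is uniform on $(0,1/N)$ and $j$ is independent and uniform on $\{0,\dots,N-1\}$. No atom has mass greater than $1/N$, so for almost every $u$ these $N$ values are distinct.

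Represent every entry in this way and condition on all the variables $u$. The entries are then independent, and each is uniform on a set of size $N$. If $\A$ is the union of these sets, then $|\A|\leq2d^2N$. By Theorem \ref{main}, the conditional probability that $XY=YX$ is at most
\[ T_d(\A)N^{-2d^2}\ll N^{1-d^2}\ll p^{d^2-1}.\qedhere \]
\end{proof}

\section{Proof of Proposition \ref{two}}

The construction is modelled on the standard lower bounds for GCD sums over square-free numbers; see Bondarenko--Seip \cite{BS}. Let $m$ be large and let $P$ be the $m$-th prime. Let $\mathcal{C}$ be the set of the $n=2^m$ square-free positive integers whose prime factors are at most $P$. Put $\A=\mathcal{C}\cup[n]$, so that $n\leq|\A|\leq2n$, and let $k=\lfloor m/(16\sqrt{P})\rfloor$. Since $P$ has order $m\log m$, the integer $k$ has order $\sqrt{m/\log m}$, and $2P^k\leq n$.

Take coprime $u,v\in\mathcal{C}$, each with exactly $k$ prime factors. The number of choices is
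\[ \binom{m}{k}\binom{m-k}{k}\geq\Big(\frac{m}{2k}\Big)^{2k}. \]
Put $z=u/v$. Every $a\in\mathcal{C}$ coprime to $uv$ has $va,ua\in\A$, so $q(z,0)\geq4^{-k}n$. Next, for each integer $1\leq h\leq n/(2P^k)$, there are at least $n^2/4$ solutions in $[n]$ to
\[ x_1-x_2=vh,\qquad y_1-y_2=uh. \]
For each of these, $y_1-zx_1=y_2-zx_2$. Hence there are $\gg16^{-k}n^5P^{-k}$ pairs in $\M_2(\A)^2$ of the form $(X,zX+wI)$. As $0\notin\A$, the slope $z$ is determined by the pair. Summing over $u$ and $v$, we conclude that
\[ T_2(\A)\gg n^5\Big(\frac{m^2}{64k^2P}\Big)^k\geq4^kn^5. \]
Since $m$ has order $\log|\A|$, this proves the proposition. \qed

\begin{thebibliography}{99}

\bibitem{BS} A. Bondarenko, K. Seip, \emph{GCD sums and complete sets of square-free numbers}, Bull. Lond. Math. Soc. \textbf{47} (2015), 29--41.

\bibitem{BSW} T. Browning, W. Sawin, V. Y. Wang, \emph{Pairs of commuting integer matrices}, arXiv:2409.01920.

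\bibitem{CM} J. Chapman, A. Mudgal, \emph{On commuting integer matrices}, arXiv:2504.15839.

\bibitem{El} G. Elekes, \emph{On linear combinatorics I. Concurrency---an algebraic approach}, Combinatorica \textbf{17} (1997), 447--458.

\bibitem{ElT} G. Elekes, C. D. T\'oth, \emph{Incidences of not-too-degenerate hyperplanes}, Proc. 21st Annual Symposium on Computational Geometry (2005), 16--21.

\bibitem{ET} P. Erd\H{o}s, P. Tur\'an, \emph{On some problems of a statistical group-theory. IV}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 413--435.

\bibitem{FF} W. Feit, N. J. Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. \textbf{27} (1960), 91--94.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{He} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

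\bibitem{LSZ} C. Luo, X. Song, Y. Zeng, \emph{Commuting pairs in lattices of reductive Lie algebras}, arXiv:2611.17568.

\bibitem{Mi} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{MT} T. S. Motzkin, O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Mu} A. Mudgal, \emph{On commuting pairs in arbitrary sets of $2\times2$ matrices}, arXiv:2411.10404.

\bibitem{PRRW} G. Petridis, O. Roche-Newton, M. Rudnev, A. Warren, \emph{An energy bound in the affine group}, Int. Math. Res. Not. IMRN (2022); arXiv:1911.03401.

\bibitem{RS} M. Rudnev, I. D. Shkredov, \emph{On growth rate in $SL_2(\mathbf{F}_p)$, the affine group and sum-product type implications}, arXiv:1812.01671.

\bibitem{SS} I. D. Shkredov, I. E. Shparlinski, \emph{On the determinants of matrices with elements from arbitrary sets}, arXiv:2408.04350.

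\bibitem{SoT} J. Solymosi, G. Tardos, \emph{On the number of $k$-rich transformations}, Proc. 23rd Annual Symposium on Computational Geometry (2007), 227--231.

\bibitem{SdZ} J. Solymosi, F. de Zeeuw, \emph{Incidence bounds for complex algebraic curves on Cartesian products}, arXiv:1502.05304.

\bibitem{SzT} E. Szemer\'edi, W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\end{thebibliography}

\end{document}
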